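\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{A criterion for simultaneous resolution of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f:X\rightarrow Y$ be a surjective morphism of projective varieties over an algebraically closed field ${\bf k}$ of characteristic zero. Hironaka's theorems allow us to make $X$ and $Y$ nonsingular, and they allow us to make $f$ flat. The problem of simultaneous resolution is to decide when both can be done at once. It asks for a commutative diagram
\begin{equation}\label{eqSR}
\begin{array}{rcl}
X_1&\stackrel{f_1}{\rightarrow}&Y_1\\
\Phi\downarrow&&\downarrow\Psi\\
X&\stackrel{f}{\rightarrow}&Y
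\end{array}
\end{equation}
in which $\Phi$ and $\Psi$ are birational, $X_1$ and $Y_1$ are nonsingular and projective, and $f_1$ is flat. We say that an extension $L\subset K$ of function fields has {\it strong simultaneous resolution} if (\ref{eqSR}) exists for every $f$ which induces it. This always holds if $Y$ is a curve.

For finite extensions the problem is due to Abhyankar \cite{Ab}. He showed that for surfaces the answer is positive for cyclic extensions of degree 2 or 3, and can be negative for cyclic extensions of any larger prime degree. Still for surfaces, Abhyankar and Kumar obtained a positive answer for composita of quadratic extensions \cite{AbK1}. Answering a question of Chinburg, they gave cyclic counterexamples of every degree greater than 3 \cite{AbK2}.

Abhyankar also asked a weaker question, in which $Y_1$ need only be normal and $f_1$ is finite. Cutkosky proved the local form of this along a valuation \cite{C1}, and found a morphism of surfaces for which the global form fails \cite{C2}.

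These papers treat special groups or construct particular examples. We do not know of an earlier criterion which decides either question for a given extension, even for surfaces. Here we give such a criterion for both questions, in all dimensions.

\begin{Theorem}\label{TheoremA}
Suppose that $L\subset K$ are function fields over ${\bf k}$ and $\dim L\ge 2$. Then $L\subset K$ has strong simultaneous resolution if and only if $K/L$ is finite and the following holds for every valuation $\nu$ of $L$. The value groups of the extensions of $\nu$ to $K$ are totally ordered by inclusion, and they all lie in $\frac12\Gamma_\nu$ or all lie in $\frac13\Gamma_\nu$.
\end{Theorem}

The finite case comes from a theorem on several extensions $K_1,\ldots,K_r$ of $L$. Call a normal projective model of $L$ {\it resolving} if its normalization in each $K_i$ is nonsingular. Abhyankar's first question concerns the pair of fields $K,L$, and his second concerns the single field $K$.

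\begin{Theorem}\label{TheoremB}
Suppose that $\dim L\ge2$, and that $K_1,\ldots,K_r$ are finite extensions of $L$ with common Galois closure $M$. The following are equivalent.
\begin{enumerate}
\item Every model of $L$ is dominated by a resolving model.
\item For every finite extension $L'$ of $L$ which is linearly disjoint from $M$, the extensions $K_1L',\ldots,K_rL'$ of $L'$ have at least one resolving model.
\item Whenever valuations $w$ of $K_i$ and $w'$ of $K_j$ extend the same valuation of $L$ (with $i=j$ allowed), one of $\Gamma_w$, $\Gamma_{w'}$ contains the other, and the quotient is annihilated by 2 or by 3.
\end{enumerate}
\end{Theorem}

Condition (3) is a finite condition on the local monodromy along any one simple normal crossings branch divisor (Lemma \ref{LemmaLattices}).

The theorem also determines the monodromy groups for which a resolving model always exists. Let a finite group $G$ act faithfully on a finite set $\Omega$. Call an abelian subgroup $A\subset G$ {\it balanced} if, for all $x,y\in\Omega$, one of the stabilizers $A_x,A_y$ contains the other with quotient annihilated by 2 or by 3. The monodromy of $K_1,\ldots,K_r$ is the action of ${\rm Gal}(M/L)$ on $\coprod_i{\rm Hom}_L(K_i,M)$.

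\begin{Corollary}\label{CorollaryC}
Fix $n\ge2$, and consider function fields $L$ of dimension $n$.
\begin{enumerate}
\item All systems of extensions with monodromy $(G,\Omega)$ have a resolving model if and only if every abelian subgroup of $G$ is balanced.
\item All Galois extensions with group $G$ are induced by finite morphisms of nonsingular projective varieties if and only if every element of $G$ has order at most 3.
\item Extensions of degree at most 3 have strong simultaneous resolution. For each $d\ge4$ there is an extension $K/L$ of degree $d$ such that no nonsingular model of $K$ is finite over a normal model of $L$.
\end{enumerate}
\end{Corollary}

When the fibers have positive dimension there is always an obstruction. We say that a morphism {\it contracts a divisor} if it maps some point of codimension 1 to a point of codimension at least 2. A flat or equidimensional morphism does not.

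\begin{Theorem}\label{TheoremD}
Suppose that $L\subset K$ are function fields with $2\le\dim L<\dim K$.
\begin{enumerate}
\item There is a model $X^*$ of $K$ with the following property. If $X'$ is a nonsingular model dominating $X^*$, then every morphism inducing $L\subset K$ from $X'$ to a normal model of $L$ contracts a divisor.
\item There is a finite extension $\tilde K$ of $K$ for which the conclusion of (1) holds for all nonsingular models $X'$ of $\tilde K$. If $L$ is algebraically closed in $K$, we can arrange that it is algebraically closed in $\tilde K$.
\end{enumerate}
\end{Theorem}

If instead the source is allowed toroidal singularities, there is no obstruction: Abramovich and Karu \cite{AK} construct an equidimensional model over a nonsingular base for every fibration.

Our negative results use monomial valuations in Kummer covers, as in \cite{Ab}. The idea of comparing two extensions of one valuation comes from \cite{C2}. An extension which violates (3) of Theorem \ref{TheoremB} may still have some resolving model, and we do not classify these extensions. We do not treat positive characteristic.

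\section{Notation}\label{SectionNotation}

A function field is a finitely generated extension of ${\bf k}$, and its dimension is its transcendence degree. A model is a projective variety with the given function field. One model dominates another if the birational map between them is a morphism. The normalization of a model $Y$ of $L$ in a finite extension $K$ is written $Y^K$.

Valuations are trivial on ${\bf k}$, and $\Gamma_\nu$ is the value group of $\nu$. The value group of an extension of $\nu$ to a finite field extension is regarded as a subgroup of $\Gamma_\nu\otimes{\bf Q}$.

Let $S$ be a two-dimensional regular local ring with regular parameters $u,v$, and let $a,b\ge0$ be real numbers, not both zero. Each nonzero element of $S$ is a finite sum of units times distinct monomials $u^iv^j$. The {\it monomial valuation} with weights $(a,b)$ assigns to any such sum the least of the numbers $ai+bj$.

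Cones and lattices are rational. A cone $\sigma$ is {\it $N$-regular} if it is generated by a basis of $N\cap{\rm span}(\sigma)$, and a subdivision is $N$-regular if all of its cones are. A two-dimensional cone generated by a basis $e_1,e_2$ of $N$ is {\it bisected} by inserting the ray through $e_1+e_2$. Every $N$-regular subdivision of such a cone is obtained by repeated bisection (\cite{CLS}, Section 10.4).

Let $D$ be a simple normal crossings (SNC) divisor on a nonsingular model $Y$. Its cone complex $\Sigma$ has a cone ${\bf R}_{\ge0}^j$, with lattice ${\bf Z}^j$, for each connected component of an intersection of $j$ components of $D$. We use two facts from Chapter II, Section 2 of \cite{KKMS}.
\begin{enumerate}
\item[(T1)] A subdivision $\Sigma'$ defines a normal variety $Y_{\Sigma'}$, proper and birational over $Y$, which is given \'etale locally by the corresponding toric morphism. It is projective if $\Sigma'$ is obtained by star subdivisions. If $\Sigma'$ is regular for the lattices ${\bf Z}^j$, then $Y_{\Sigma'}$ is nonsingular, and the preimage of $D$ is an SNC divisor with complex $\Sigma'$.
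\item[(T2)] Given a finite cone complex with lattices $N(\sigma)$ which are compatible with passage to faces, some finite sequence of star subdivisions makes every cone $\sigma$ regular for $N(\sigma)$.
\end{enumerate}

\section{Inertia groups and lattices}

In this section and the next two, $K_1,\ldots,K_r$ and $M$ are as in Theorem \ref{TheoremB}. We put $G={\rm Gal}(M/L)$ and $\Omega=\coprod_i{\rm Hom}_L(K_i,M)$.

A subgroup of a balanced group is balanced. We also call a family of lattices {\it balanced} if, of any two members, one contains the other with quotient annihilated by 2 or by 3.

\begin{Lemma}\label{LemmaInertia}
Condition (3) of Theorem \ref{TheoremB} holds if and only if the inertia group of every valuation of $M$ is balanced.
\end{Lemma}

\begin{proof}
Let $\omega$ be a valuation of $M$, with restriction $\nu$ to $L$ and inertia group $I$. The residue characteristic is zero, so $I$ is abelian and dual to $\Gamma_\omega/\Gamma_\nu$. The pairing sends $(g,\omega(a))$ to the residue of $g(a)/a$ (\cite{ZS}, Chapter VI, Section 12).

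The extensions of $\nu$ to the fields $K_i$ are the valuations $\omega\circ x$ with $x\in\Omega$. The inertia group of $\omega$ over $x(K_i)$ is the stabilizer $I_x$. Hence $\Gamma_{\omega\circ x}/\Gamma_\nu$ is the annihilator of $I_x$. Duality reverses inclusions and preserves the exponents of quotients, and the lemma follows.
\end{proof}

We call $(Y,D)$ a {\it branch pair} if $Y$ is a nonsingular model of $L$, $D$ is an SNC divisor, and $Y^M\rightarrow Y$ is \'etale over $Y-D$. By \cite{H}, every model of $L$ is dominated by the variety $Y$ of some branch pair.

\begin{Lemma}\label{LemmaLattices}
Suppose that $(Y,D)$ is a branch pair with complex $\Sigma$. Each cone $\sigma={\bf R}^j_{\ge0}$ of $\Sigma$ has a family of finite index sublattices $N_x(\sigma)\subset{\bf Z}^j$, $x\in\Omega$, well defined up to a permutation of $\Omega$, with the following properties.
\begin{enumerate}
\item The family of a face $\tau$ of $\sigma$ consists of the lattices $N_x(\sigma)\cap{\rm span}(\tau)$. The same rule gives the families for the branch pair defined by a regular projective subdivision.
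\item For a subdivision $\Sigma'$, the normalizations of $Y_{\Sigma'}$ in all of the $K_i$ are nonsingular if and only if, for every $\sigma$ and $x$, the induced subdivision of $\sigma$ is $N_x(\sigma)$-regular.
\item Condition (3) of Theorem \ref{TheoremB} holds if and only if all of these families are balanced.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Q$ be a closed point in the open stratum of $\sigma$, and let $t_1,\ldots,t_j$ be local equations of the components of $D$ through $Q$. Put $e=|G|$. By Abhyankar's lemma (\cite{SGA}, XIII.5), $Q$ has an \'etale neighborhood $U$ such that the $G$-cover of $U-D$ becomes trivial after adjoining $t_1^{1/e},\ldots,t_j^{1/e}$. The cover is therefore given by a homomorphism
$$
\varphi:{\bf Z}^j\rightarrow\mu_e^j\rightarrow G,
$$
unique up to conjugation once a primitive root of unity is fixed. Its image is the stabilizer $I_P$ of a point $P\in Y^M$ above $Q$. Define $N_x(\sigma)=\varphi^{-1}((I_P)_x)$.

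The pullback of $\coprod_iY^{K_i}$ to $U$ is a disjoint union indexed by the $I_P$-orbits in $\Omega$. The piece belonging to $x$ is the pullback,by $(t_1,\ldots,t_j):U\rightarrow{\bf A}^j$, of the toric variety with cone $\sigma$ and lattice $N_x(\sigma)$.

This description holds at all points near $Q$. So the family is constant along the stratum and restricts as stated to faces. The normalization of a toric variety in a Kummer extension has the same fan and the corresponding sublattice. Together with (T1), this gives (1) and (2).

The family $N_x(\sigma)$ is balanced exactly when $I_P$ is. The inertia group of a valuation of $M$ fixes its center on $Y^M$ pointwise, so it lies in some $I_P$. Conversely, $\hat{\mathcal O}_{Y^M,P}$ is a complete toric ring on which $I_P$ acts diagonally. A monomial valuation of this ring with rationally independent weights is $I_P$-invariant and has residue field ${\bf k}$. Thus $I_P$ lies in the inertia group of its restriction to $M$. Now (3) follows from Lemma \ref{LemmaInertia}.
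\end{proof}

\section{Construction of resolving models}

\begin{Proposition}\label{PropBalanced}
Suppose that each cone $\sigma$ of a finite cone complex has a balanced family of lattices $N_x(\sigma)$, $x\in\Omega$, and that these families restrict to faces as in Lemma \ref{LemmaLattices}. Then a finite sequence of star subdivisions produces a complex in which every cone is regular for all of its lattices.
\end{Proposition}

\begin{proof}
A balanced family is totally ordered. Let $N(\sigma)$ be its largest member. Comparing it with the smallest member, we find $p\in\{2,3\}$ such that $pN(\sigma)\subset N_x(\sigma)$ for all $x$. The lattices $N(\sigma)$ are compatible with faces, so by (T2) we may assume that each $\sigma$ is $N(\sigma)$-regular. New cones receive their lattices by intersection with their spans.

Let $e_1,\ldots,e_m$ be the basis of $N=N(\sigma)$ which generates $\sigma$, and write $N_x=N_x(\sigma)$. The primitive vector of $N_x$ on the $i$-th ray is $e_i$ or $pe_i$. Hence $\sigma$ is $N_x$-regular if and only if $N_x/pN$ is spanned by the classes of those $e_i$ which lie in $N_x$. Define
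$$
c(\sigma)=\#\{(y,i)\in\Omega\times\{1,\ldots,m\}\mid e_i\notin N_y\}.
$$

Suppose that $\sigma$ is not regular for all of its lattices. Let $N_x$ be the largest one for which it is not regular. Then $N_x$ contains a vector
$$
z=\sum_{i\in A}e_i-\sum_{i\in B}e_i,
$$
where $A$ and $B$ are disjoint, $A\ne\emptyset$, and $e_i\notin N_x$ for all $i\in A\cup B$. If $p=2$ we take $B=\emptyset$. Let $\tau$ be the face generated by the $e_i$ with $i\in A\cup B$. Each $y\in\Omega$ is of one of two types.
\begin{enumerate}
\item[(I)] $N_y$ strictly contains $N_x$. Then $\sigma$ is $N_y$-regular and $z\in N_y$, so $N_y$ contains all of the generators of $\tau$.
\item[(II)] $N_y\subset N_x$. Then $N_y$ contains none of the generators of $\tau$.
\end{enumerate}

We subdivide $\tau$ so that each new cone of dimension $\dim\tau$ has a generator in $N_x$. First perform the star subdivision at $e=\sum_{i\in A\cup B}e_i$. If $B=\emptyset$, then $e=z\in N_x$ and we are done.

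If $B\ne\emptyset$, then $p=3$. Each maximal cone in $\tau$ now has $e$ as a generator and omits exactly one $e_i$. It therefore contains exactly one of the two cones
$$
\langle e,\ e_i\ (i\in B)\rangle,\qquad\langle e,\ e_i\ (i\in A)\rangle.
$$
Perform the star subdivisions at the sums of their generators. These sums are
$$
z+3\sum_{i\in B}e_i\qquad\text{and}\qquad-z+3\sum_{i\in A}e_i,
$$
and both lie in $N_x$. This gives the required subdivision of $\tau$.

All of these operations preserve regularity for the largest lattices. Their centers lie in the relative interior of $\tau$, so they change only cones which contain $\tau$.

Let $\sigma'$ be a maximal cone of the complex containing $\tau$. It is replaced by cones $\sigma''$, each generated by a maximal cone of the subdivision of $\tau$ together with the generators of $\sigma'$ outside $\tau$. The generators outside $\tau$ contribute equally to $c(\sigma')$ and $c(\sigma'')$. The contribution of the generators in $\tau$ depends only on the family of $\tau$, so we may compute it with the lattices $N_y$ of $\sigma$.

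An index of type (I) contributes 0 both before and after the subdivision. An index of type (II) contributes $\dim\tau$ before and at most $\dim\tau$ after. The index $x$ contributes less than $\dim\tau$ after. Thus $c(\sigma'')<c(\sigma')$.

Each step therefore replaces at least one maximal cone by finitely many cones with smaller $c$, and leaves the remaining maximal cones unchanged. List the numbers of maximal cones with each value of $c$, beginning with the largest value. This list decreases lexicographically, so the process terminates.
\end{proof}

If $L$ is one of the fields $K_i$, then $N(\sigma)={\bf Z}^j$ and (T2) is not needed. In that case the subdivisions above are blow ups of nonsingular strata.

\section{Obstructed cones}

Let $N_1,N_2$ be lattices in ${\bf Q}^2$. There are a basis $e_1,e_2$ of $N_1$, a rational number $a>0$ and an integer $m\ge1$ such that $N_2={\bf Z}ae_1+{\bf Z}mae_2$. We call $m$ the {\it relative index}.

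For a ray $\rho$, define its {\it ratio} $r(\rho)$ by $N_2\cap\rho=r(\rho)(N_1\cap\rho)$. Every ratio is $a$ times a divisor of $m$. Hence
\begin{equation}\label{eqRatio}
\frac{r(\rho)}{r(\rho')}=\frac bc\ \text{ in lowest terms}\quad\Longrightarrow\quad bc\text{ divides }m.
\end{equation}

A two-dimensional cone is {\it obstructed} for $N_1,N_2$ if none of its subdivisions is regular for both lattices. If an obstructed cone is subdivided, then at least one of the two-dimensional pieces is obstructed.

\begin{Lemma}\label{LemmaPlane}
If $m\ge4$, then every two-dimensional cone $C$ contains an obstructed cone.
\end{Lemma}

\begin{proof}
Scaling a lattice does not affect regularity. So we may assume that $N_2$ is the kernel of a surjection $\chi:N_1\rightarrow{\bf Z}/m$. Give the cone generated by a basis $u,v$ of $N_1$ the label $(a,b)=(\chi(u),\chi(v))$. The elements $a,b$ generate ${\bf Z}/m$. The cone is $N_2$-regular if and only if ${\rm ord}(a)\,{\rm ord}(b)=m$, and in that case the two orders are coprime. Bisection produces the labels $(a,a+b)$ and $(a+b,b)$.

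These two moves generate the finite group $SL_2({\bf Z}/m)$ as a monoid, and this group acts transitively on generating pairs. Hence every generating pair is the label of some cone in $C$.

It is enough to find in $C$ an infinite chain of $N_1$-regular cones, none of them $N_2$-regular, each being one half of the bisection of the one before. Indeed, every $N_1$-regular subdivision of the first cone has a member of the chain among its cones.

Suppose that $m$ is divisible by a prime power $q\ge4$. Consider the labels for which $a$, $b$ and $a+b$ are all nonzero modulo $q$. The label $(1,1)$ is one of them. For such a label the orders of $a$ and $b$ have a common prime factor, so the cone is not $N_2$-regular. Moreover, one of its two halves again has such a label. Otherwise
$$
2a+b\equiv a+2b\equiv0\pmod q,
$$
so that $a\equiv b$ and $3a\equiv0$. Since $a$ then generates ${\bf Z}/q$, this is impossible. We obtain the required chain.

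The only remaining case is $m=6$. Here we repeat the cycle of moves
$$
(1,2)\rightarrow(1,3)\rightarrow(1,4)\rightarrow(5,4)\rightarrow(5,3)\rightarrow(5,2)\rightarrow(1,2).
$$
In each of these labels the first entry has order 6 and the second is nonzero.
\end{proof}

\begin{Proposition}\label{PropObstructed}
Suppose that $\dim L\ge2$ and that (3) of Theorem \ref{TheoremB} fails. Then there is a branch pair $(Y_0,D_0)$ whose complex has a two-dimensional cone $\tau$ which is obstructed for $N_x(\tau),N_y(\tau)$, for some $x,y\in\Omega$.
\end{Proposition}

\begin{proof}
By Lemma \ref{LemmaLattices} there are a branch pair, a cone $\sigma$, and lattices $N_x,N_y$ of $\sigma$ which do not form a balanced pair. Define the ratios of the rays of $\sigma$ using $N_1=N_x$ and $N_2=N_y$. We first find a two-dimensional cone $C$, inside a cone of the complex of some branch pair, on whose span two of the lattices have relative index at least 4.

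\smallskip
\noindent{\bf Case 1.} Some ray $\rho\subset\sigma$ has ratio $b/c$ in lowest terms with $bc\ge4$.

After a regular projective subdivision, $\rho$ corresponds to a component $E$ of the divisor. Add to the divisor a general very ample hypersurface $H$. It meets $E$, since $\dim L\ge2$. The cover is unramified along $H$, so the ray of $H$ has ratio 1. By (\ref{eqRatio}), we may take for $C$ the cone of a component of $E\cap H$.

\smallskip
\noindent{\bf Case 2.} All ratios lie in $\{1,2,3,\frac12,\frac13\}$.

Every coset of $N_x\cap N_y$ in $N_x$ or in $N_y$ has a representative in the interior of $\sigma$. If one of the two lattices contained the other, the quotient would have an element of order at least 4. The ray through a representative would then have ratio at least 4 or at most $\frac14$.

Hence there are $u\in N_x-N_y$ and $u'\in N_y-N_x$ in $\sigma$. The ray of $u$ has ratio 2 or 3, and the ray of $u'$ has ratio $\frac12$ or $\frac13$. By (\ref{eqRatio}), we may take $C=\langle u,u'\rangle$.

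\smallskip
In either case, perform the star subdivision at one boundary ray of $C$, and then at a sufficiently close ray of $C$. The two rays now span a cone $C'\subset C$ of the complex. By Lemma \ref{LemmaPlane}, $C'$ contains an obstructed cone. Perform the star subdivisions at its two boundary rays, and then apply (T2) with the lattices ${\bf Z}^j$. The result is a branch pair whose complex subdivides the obstructed cone. We take for $\tau$ an obstructed piece.
\end{proof}

\section{Corners}

In this section $R$ is a two-dimensional regular local ring with regular parameters $s,t$ and quotient field $F$. For $\xi\ne0$ in the quadrant ${\bf R}^2_{\ge0}$, let $\nu_\xi$ be the monomial valuation of $R$ with weights $\xi$. All schemes are integral, separated and Noetherian.

\begin{Definition}\label{DefCorner}
Let $Z$ be a scheme whose function field contains $F$. Let $N\subset{\bf Q}^2$ be a lattice, and let $\tau$ be a cone in the quadrant generated by a basis $e_1,e_2$ of $N$.

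A {\bf corner} of $Z$ of type $(\tau,N)$ is a point $z$ such that ${\mathcal O}_{Z,z}$ is regular of dimension 2, with regular parameters for which the monomial valuation with weights $(a,b)$ restricts to $\nu_{ae_1+be_2}$ for all $(a,b)$.

If ${\mathcal F}$ is an $N$-regular subdivision of the quadrant, we say that $Z$ {\bf carries} $({\mathcal F},N)$ if it has a corner of type $(\tau,N)$ for every two-dimensional $\tau\in{\mathcal F}$.
\end{Definition}

A point at which a morphism to $Z$ is \'etale, and which lies over a corner, is a corner of the same type.

\begin{Lemma}\label{LemmaRefine}
Suppose that $Z$ carries $({\mathcal F},N)$, and that $Z'\rightarrow Z$ is proper and birational with $Z'$ regular. Then $Z'$ carries $({\mathcal F}',N)$ for some $N$-regular subdivision ${\mathcal F}'$ of ${\mathcal F}$.
\end{Lemma}

\begin{proof}
Let $z$ be a corner of type $(\tau,N)$. Over ${\rm Spec}\,{\mathcal O}_{Z,z}$, the morphism is a product of blow ups of closed points (\cite{L}, Theorem 4.1). The blow up of a corner with parameters $u,v$ contains the points with parameters $u,v/u$ and $u/v,v$. These are corners for the two halves of the bisected cone. The blow up of any other closed point does not affect the corner. The lemma follows by induction on the number of blow ups.
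\end{proof}

\begin{Lemma}\label{LemmaCompare}
Suppose that $W$ is a normal scheme with function field $F$. For $j=1,2$, let $Z_j\rightarrow W$ be a dominant morphism which contracts no divisor, and suppose that $Z_j$ carries $({\mathcal F}_j,N_j)$. Then ${\mathcal F}_1={\mathcal F}_2$. We allow $Z_1=Z_2$.
\end{Lemma}

\begin{proof}
Otherwise, by symmetry, we may assume that a ray $\rho$ of ${\mathcal F}_1$ lies in the interior of a two-dimensional cone $\tau$ of ${\mathcal F}_2$. Let $w\in W$ be the image of a corner of $Z_2$ of type $(\tau,N_2)$. Then $w$ is the center of $\nu_\xi$ for every $\xi$ in the interior of $\tau$.

Let $e$ be the primitive vector of $N_1$ on $\rho$. At a corner of $Z_1$ for a cone adjacent to $\rho$, one of the two parameters defines a point of codimension 1 whose valuation restricts to $\nu_e$. The image of this point is the center of $\nu_e$, which is $w$. No divisor is contracted and $\nu_e$ is nontrivial, so ${\mathcal O}_{W,w}$ is a discrete valuation ring.

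Now take $\xi$ in the interior of $\tau$ with irrational slope. The valuation ring of $\nu_\xi$ dominates ${\mathcal O}_{W,w}$, and so is equal to it. This is impossible, since $\nu_\xi$ has rational rank 2.
\end{proof}

To obtain statements about all models of a field, we use covers without rational curves. A rational map from a nonsingular variety to a projective variety without rational curves is a morphism (\cite{KM}, Section 1.1).

\begin{Lemma}\label{LemmaCover}
Let $W$ be a normal projective variety of dimension $n\ge1$, let $T$ be a finite set of (not necessarily closed) points of $W$, and let $E$ be a finite extension of ${\bf k}(W)$. There is a normal projective variety $\tilde W$, with a finite surjective morphism to $W$, such that
\begin{enumerate}
\item $\tilde W$ contains no rational curves, $\tilde W\rightarrow W$ is \'etale over $T$, and ${\bf k}(\tilde W)$ is linearly disjoint from $E$ over ${\bf k}(W)$.
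\item If $W\rightarrow Y$ is a surjective morphism with $\dim Y<n$, and ${\bf k}(Y)$ is algebraically closed in ${\bf k}(W)$, then it is algebraically closed in ${\bf k}(\tilde W)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose finite morphisms $\pi:W\rightarrow{\bf P}^n$ and $\phi:A\rightarrow{\bf P}^n$, where $A$ is an abelian variety of dimension $n$. Let $B$ be the branch divisor of $\phi$. After composing $\phi$ with a general automorphism of ${\bf P}^n$, we may assume that $B$ contains no point of $\pi(T)$ and no component of the branch divisor of $E/{\bf k}({\bf P}^n)$.

The intersection of the Galois closures of $E$ and ${\bf k}(A)$ over ${\bf k}({\bf P}^n)$ is then unramified in codimension 1. By purity of the branch locus and simple connectedness of ${\bf P}^n$, it is ${\bf k}({\bf P}^n)$. So these Galois closures are linearly disjoint.

Let $\tilde W$ be the normalization of $W$ in ${\bf k}(W){\bf k}(A)$. It is finite over $A$, so it contains no rational curves. It is \'etale over $W-\pi^{-1}(B)$. This proves (1).

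By linear disjointness, any field strictly containing ${\bf k}(W)$ in ${\bf k}(\tilde W)$ has the form ${\bf k}(W)E_0$, where ${\bf k}({\bf P}^n)\subsetneq E_0\subset{\bf k}(A)$. The field $E_0$ is ramified along some component $B_0$ of $B$, while $\pi$ is unramified over the generic point of $B_0$. Hence ${\bf k}(W)E_0$ is ramified along every component of $\pi^{-1}(B_0)$.

In the situation of (2), the image under $\pi$ of each fiber of $W\rightarrow Y$ has positive dimension, and so meets $B_0$. Thus some component of $\pi^{-1}(B_0)$ dominates $Y$. But if $L'$ is a finite extension of ${\bf k}(Y)$, then ${\bf k}(W)L'$ is unramified along every divisor which dominates $Y$. So $L'\subset{\bf k}(\tilde W)$ forces $L'\subset{\bf k}(W)$, and (2) follows.
\end{proof}

\section{Simultaneous resolution}

\begin{Proposition}\label{PropNoModel}
Let $(Y_0,D_0)$ and $\tau$ be as in Proposition \ref{PropObstructed}, and let $\eta$ be the generic point of the stratum of $\tau$. Suppose that $\tilde Y$ is a normal variety, that $\tilde Y\rightarrow Y_0$ is finite, surjective and \'etale over $\eta$, and that $L'={\bf k}(\tilde Y)$ is linearly disjoint from $M$. Then no resolving model for $K_1L',\ldots,K_rL'$ dominates $\tilde Y$.
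\end{Proposition}

\begin{proof}
Suppose that $Y'$ is such a model. Choose $\tilde\eta\in\tilde Y$ above $\eta$, and let $R$ be the completion of the strict henselization of ${\mathcal O}_{\tilde Y,\tilde\eta}$. Then $R=\kappa[[s,t]]$, where $\kappa$ is algebraically closed and $st=0$ is an equation of $D_0$. We identify $\tau$ with the quadrant.

The morphism ${\rm Spec}\,R\rightarrow\tilde Y$ is regular, so base change by it preserves normality and regularity. Thus $W=Y'\times_{\tilde Y}{\rm Spec}\,R$ is normal, and is proper and birational over ${\rm Spec}\,R$. The base changes of the normalizations of $Y'$ in the $K_iL'$ are regular and finite over $W$.

By the local description in the proof of Lemma \ref{LemmaLattices}, one of their components, $Z_x$, is a resolution of the complete toric surface singularity $T_x$ with cone $\tau$ and lattice $N_x=N_x(\tau)$. The minimal resolution of $T_x$ is the toric one (\cite{CLS}, Section 10.4). It carries an $N_x$-regular subdivision of $\tau$, whose corners are the torus fixed points. Every resolution of $T_x$ dominates the minimal one (\cite{L}, Corollary 27.3). By Lemma \ref{LemmaRefine}, $Z_x$ carries some $({\mathcal F}_x,N_x)$. In the same way there is a component $Z_y$ which carries some $({\mathcal F}_y,N_y)$.

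The morphisms from $Z_x$ and $Z_y$ to $W$ are finite and $W$ is normal, so they contract no divisor. Lemma \ref{LemmaCompare} gives ${\mathcal F}_x={\mathcal F}_y$. This subdivision of $\tau$ is regular for both lattices, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{TheoremB}.}
Assume (3). Given a model of $L$, choose a branch pair $(Y,D)$ dominating it. Its families of lattices are balanced, by Lemma \ref{LemmaLattices}. Let $\Sigma'$ be the subdivision given by Proposition \ref{PropBalanced}. By (T1) and Lemma \ref{LemmaLattices}, $Y_{\Sigma'}$ is a resolving model. This proves (1).

If $L'$ is linearly disjoint from $M$, then the fields $K_iL'$ have the same monodromy $(G,\Omega)$. Each inertia group of $ML'/L'$ is a subgroup of an inertia group of $M/L$. So (3) holds over $L'$, by Lemma \ref{LemmaInertia}, and (2) follows from what we have just proved.

Now assume that (3) fails, and take $Y_0$ and $\eta$ as above. Proposition \ref{PropNoModel} with $\tilde Y=Y_0$ shows that (1) fails.

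Apply Lemma \ref{LemmaCover} with $W=Y_0$, $T=\{\eta\}$ and $E=M$, to obtain $\tilde Y$ with function field $L'$. Suppose that $Y'$ is a resolving model for the $K_iL'$, and let $X'$ be its normalization in $K_1L'$. Since $X'$ is nonsingular and $\tilde Y$ has no rational curves, the rational map from $X'$ to $\tilde Y$ is a morphism.

The image of $X'$ in $Y'\times\tilde Y$ is finite and birational over the normal variety $Y'$, and hence is isomorphic to $Y'$. So $Y'$ dominates $\tilde Y$. This contradicts Proposition \ref{PropNoModel}, and therefore (2) fails. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{TheoremD}.}
Choose a morphism $f:X\rightarrow Y$ of nonsingular models inducing $L\subset K$, and a closed point $P$ at which $f$ is smooth. Choose regular parameters at $f(P)$ beginning with $s,t$, and extend them to regular parameters at $P$. Since $\dim K>\dim L$, this adds at least one parameter $u$.

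Let $R$ be the local ring of $Y$ at the generic point of the subvariety $s=t=0$ through $f(P)$. We construct two corners for the whole quadrant.

The generic point of the subvariety $s=t=0$ through $P$ is a corner of $X$ with lattice $N_1={\bf Z}^2$. Two blow ups give a model $X_1$ which carries the subdivision with rays through $(1,0)$, $(2,1)$, $(1,1)$, $(0,1)$.

Next let $O$ be the local ring of $X$ at the generic point of the subvariety $s=t=u=0$ through $P$. It dominates $R$. Put
$$
S=O[s/u^4]_{(u,t)}.
$$
This is a two-dimensional regular local ring with parameters $u,t$, and it is a local ring of some model $X_2$ of $K$. In $S$, the element $s$ is a unit times $u^4$. So the monomial valuation of $S$ with weights $(a,b)$ restricts to $\nu_{(4a,b)}$. Thus $X_2$ has a corner with lattice $N_2=4{\bf Z}\times{\bf Z}$.

Let $X^*$ be a nonsingular model which dominates $X_1$ and $X_2$, and let $X'$ be any nonsingular model which dominates $X^*$. By Lemma \ref{LemmaRefine}, $X'$ carries some $({\mathcal F}_1,N_1)$ in which $(2,1)$ spans a ray, and also some $({\mathcal F}_2,N_2)$.

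Suppose that a morphism from $X'$ to a normal model of $L$ contracts no divisor. Then ${\mathcal F}_1={\mathcal F}_2$ by Lemma \ref{LemmaCompare}. Consider a cone of this subdivision generated by a basis $(2,1),(a,b)$ of $N_1$. Since $2b-a=\pm1$, the integer $a$ is odd. The primitive vectors of $N_2$ on its rays are therefore $(4,2)$ and $(4a,4b)$. They span a sublattice of index 8 in ${\bf Z}^2$, whereas $N_2$ has index 4. So the cone is not $N_2$-regular. This contradiction proves (1).

The model $X^*$ itself carries two subdivisions of this kind. Apply Lemma \ref{LemmaCover} with $W=X^*$ and with $T$ a set of corners for all of their two-dimensional cones. We obtain a variety $\tilde X$ without rational curves which carries the same two subdivisions. Let $\tilde K={\bf k}(\tilde X)$. Every nonsingular model of $\tilde K$ dominates $\tilde X$, so the argument above applies to it. The last assertion of (2) follows from (2) of Lemma \ref{LemmaCover}. \qed

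\medskip
\noindent{\bf Proof of Theorem \ref{TheoremA}.}
If $K/L$ is not finite, then strong simultaneous resolution fails by Theorem \ref{TheoremD}.

Suppose that $K/L$ is finite. The condition in Theorem \ref{TheoremA} is condition (3) of Theorem \ref{TheoremB} for the two fields $K,L$. So it is enough to show that strong simultaneous resolution is equivalent to (1) of Theorem \ref{TheoremB} for these fields.

Given a model $Y$ of $L$, consider a diagram (\ref{eqSR}) for $Y^K\rightarrow Y$. The morphism $f_1$ is proper, flat and generically finite, and so it is finite. Hence $X_1=Y_1^K$, and $Y_1$ is a resolving model dominating $Y$.

Conversely, let $f:X\rightarrow Y$ be given. By flattening \cite{RG}, there is a model $Y'$ dominating $Y$ such that $(Y')^K$ dominates $X$. Let $Y_1$ be a resolving model which dominates $Y'$. Then $Y_1^K\rightarrow Y_1$ is a finite morphism of nonsingular varieties, and so it is flat. It gives the diagram (\ref{eqSR}). \qed

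\medskip
\noindent{\bf Proof of Corollary \ref{CorollaryC}.}
If all abelian subgroups of $G$ are balanced, then resolving models exist by Lemma \ref{LemmaInertia} and Theorem \ref{TheoremB}.

Suppose that an abelian subgroup $A$ is not balanced. Let $V$ be a faithful representation of $G$ of dimension at least $n$, and put $M={\bf k}(V)$ and $L=M^G$. Take for the $K_i$ the fixed fields of the stabilizers of representatives of the orbits in $\Omega$. In coordinates on $V$ which diagonalize $A$, a monomial valuation with rationally independent weights has an inertia group containing $A$. So Proposition \ref{PropObstructed} gives a branch pair $(Y_0,D_0)$ with an obstructed cone $\tau$. By Proposition \ref{PropBalanced}, the family of $\tau$ is not balanced.

Let $Y_1\subset Y_0$ be a general linear section of dimension $n$. By Bertini's theorems \cite{J}, $Y_1$ is nonsingular, $D_0\cap Y_1$ is an SNC divisor, and the preimage of $Y_1$ in $Y_0^M$ is irreducible. Since $n\ge2$, the section $Y_1$ meets the open stratum of $\tau$, and it does so transversally.

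The restricted covers therefore have monodromy $(G,\Omega)$, and they have an unbalanced family of lattices. By Lemma \ref{LemmaLattices} and Theorem \ref{TheoremB}, they acquire no resolving model over some finite extension of ${\bf k}(Y_1)$ which is linearly disjoint from their Galois closure. Such an extension does not change the monodromy. This proves (1).

For (2), let $\Omega$ be the union of $G$, acted on by translation, and a fixed point. The stabilizers in an abelian subgroup $A$ are $A$ and the trivial group. So $A$ is balanced if and only if it is annihilated by 2 or by 3. This holds for all abelian subgroups exactly when $G$ has no element of order at least 4.

For (3), the nontrivial abelian subgroups of $S_3$ have order 2 or 3, so they are balanced for every action. If $d\ge4$, let $S_d$ act on $\{1,\ldots,d\}$. In the subgroup generated by $(1\,2)$ and $(3\,4)$, neither of the stabilizers of 1 and 3 contains the other. Now apply (1). \qed

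\section{List of technical terms}

(See also Section \ref{SectionNotation}.)

\medskip
balanced group: before Corollary \ref{CorollaryC}

balanced family of lattices: before Lemma \ref{LemmaInertia}

branch pair: before Lemma \ref{LemmaLattices}

carries, corner: Definition \ref{DefCorner}

contracts a divisor: before Theorem \ref{TheoremD}

$N_x(\sigma)$: Lemma \ref{LemmaLattices}

obstructed cone, ratio, relative index: before Lemma \ref{LemmaPlane}

resolving model: before Theorem \ref{TheoremB}

strong simultaneous resolution: after (\ref{eqSR})

\end{document}
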